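# Exact many-body gap and spin-orbital order of the Rotated Ferromagnetic Heisenberg model on and away from its solvable line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-$S$ Rotated Ferromagnetic Heisenberg model, which describes Mott-insulating spinor bosons in a square lattice with a non-Abelian gauge field $(\alpha,\beta)$. Its exact $Y$-$x$ ground state and its one-magnon gap $4JS\Delta(\beta)$ are known along the line $\alpha=\pi/2$. We prove two results for every $S$, without any $1/S$ expansion. First, along the line the Hamiltonian dominates an Ising Hamiltonian with optimal total coupling. Hence all multi-magnon states lie strictly above the one-magnon minimum, and $4JS\Delta$ is the exact many-body gap. Second, $Y$-$x$ long-range order holds in a two-dimensional region $|\alpha-\pi/2|\le c\sqrt\Delta$, at all temperatures $T\le cJ\sqrt\Delta/\ln(1/\Delta)$. The width $\sqrt\Delta$ of this nearly saturated region is optimal up to a constant. The temperature bound shows that the estimate $T_c\sim\Delta$ fails near the Abelian points. The proof is a Peierls argument in which domain walls are located by weak measurements and erased by time reversal.

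## I. Introduction

Spin-orbit coupling turns the superexchange of a Mott insulator into a bond-dependent interaction. For spinor bosons in a square optical lattice, the result is the Rotated Ferromagnetic Heisenberg model (RFHM). Its classical limit contains stripes, spirals and skyrmion crystals [2].

Sun, Ye and Liu [1] found a line of gauge parameters on which the quantum model has an exact ground state, the $Y$-$x$ state. They obtained its commensurate and in-commensurate magnons, and estimated that the order survives up to a temperature set by the magnon gap. Later work treated Zeeman fields [3] and generic gauge parameters [4] by classical minimization and spin wave expansion.

These results leave two questions open. Magnons attract on neighboring sites, so their dispersion does not by itself determine the many-body gap. Also, a spin wave expansion assumes the order about which it expands, so it cannot establish that order at $T>0$ or away from the line.

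The closest rigorous work concerns other settings. Kennedy [5] proved low-temperature order for the easy-axis ferromagnet without flux. Quantum Pirogov–Sinai theory [6] and the quantum Peierls condition of Yin and Lucas [7] treat small perturbations of classical models. Stability theorems for frustration-free systems [8] concern ground states and take a gap as input. In the RFHM the transverse exchange is as strong as the longitudinal one, and it carries a flux.

In this paper, we answer both questions for every spin. We determine the many-body gap along the whole solvable line. We then prove $Y$-$x$ order in a region of optimal width around it, at temperatures that can greatly exceed the gap.

Sec. II states the results. Sec. III derives the exact gap from a plaquette decomposition. Sec. IV proves the long-range order, and Sec. V lists what remains open. Three appendixes contain the local estimates.

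## II. The Rotated Heisenberg model and the main results

The Hamiltonian is

$$H_{RH}=-J\sum_i\big[\mathbf S_i\cdot R(\hat x,2\alpha)\mathbf S_{i+\hat x}+\mathbf S_i\cdot R(\hat y,2\beta)\mathbf S_{i+\hat y}\big],\tag{1}$$

with $J>0$, $0\le\alpha\le\pi$ and $0<\beta<\pi/2$. Put $\delta=\alpha-\pi/2$ and $\phi=\min(2\beta,\pi-2\beta)$.

We recall from [1] the situation at $\delta=0$. The sum $\sum_i(-1)^{i_x}S_i^y$ is conserved. The two $Y$-$x$ states $S_i^y=\pm(-1)^{i_x}S$ are ground states, with energy $E_0$. One magnon above either state costs $4JSE_\pm(\mathbf k)$, where

$$E_\pm(\mathbf k)=1-\tfrac12\cos2\beta\cos k_y\pm\tfrac12\sqrt{\cos^2k_x+\sin^22\beta\sin^2k_y}.$$

The minimum of $E_-$ is

$$\Delta=\begin{cases}\sin^2(\phi/2),&\sin^2\phi\le\cos\phi\quad\text{(commensurate)},\\[2pt]1-\dfrac{\sqrt{1+\sin^2\phi}}{2\sin\phi},&\sin^2\phi>\cos\phi\quad\text{(in-commensurate)}.\end{cases}\tag{2}$$

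**Theorem 1.** Let $\delta=0$. There are $\eta>0$ and $L_0$, depending only on $\beta$, with the following property for every $S$ and every even $L\ge L_0$. On the $L\times L$ torus, each state orthogonal to the two $Y$-$x$ states and to their one-magnon sectors has energy at least $E_0+4JS(\Delta+\eta)$. The ground state is exactly two-fold degenerate, and the gap equals $4JS\min_{\mathbf k}E_-(\mathbf k)$ over the allowed momenta. It tends to $4JS\Delta$ as $L\to\infty$.

Now take a square $\Lambda$ and freeze the spins outside it at $S_i^y=(-1)^{i_x}S$. Let $\mathcal M_\Lambda(T)$ be the thermal mean of $|\Lambda|^{-1}\sum_{i\in\Lambda}(-1)^{i_x}S_i^y$, with $T=0$ understood as a limit.

**Theorem 2.** For every $S$ there are constants $c_S,C_S>0$ such that the following hold for all $\beta$.

(a) Suppose that

$$|\delta|\le c_S\sqrt\Delta,\qquad 0\le T\le c_SJ\frac{\sqrt\Delta}{\ln(1/\Delta)}.\tag{3}$$

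Then $\mathcal M_\Lambda(T)\ge0.9S$ whenever the side of $\Lambda$ is a multiple of a length $\ell(S,\beta)$.

(b) If $|\delta|>C_S\sqrt\Delta$, then $\mathcal M_\Lambda(0)<0.9S$ for all large $\Lambda$.

By the variational principle and time reversal, (a) implies that the infinite-volume free energy in a staggered field $h_s$ obeys $f(h_s)\le f(0)-0.9S|h_s|$. Thus the order is spontaneous.

Both proofs use the U(1) basis of [1]. Rotate spin $i$ by $\pi i_x$ about $\hat x$, and then rotate all spins about $\hat x$ so that $\hat y$ becomes $\hat z$. If $\beta>\pi/4$, also rotate spin $i$ by $\pi i_y$ about $\hat z$. Setting $J=1$ and adding a constant, we obtain

$$H=\sum_{\langle ij\rangle}h_{ij},\qquad h_{ij}=S^2-\mathbf S_i\cdot R_{ij}\mathbf S_j .$$

On $x$ bonds $R_{ij}=R(\hat x,\pm2\delta)$, with a sign that is constant along each row. On $y$ bonds $R_{ij}=R(\hat z,\pm\phi)$, with a sign that alternates between columns. The $Y$-$x$ states become $S_i^z\equiv\pm S$.

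Let $h^0_{ij}$ denote $h_{ij}$ at $\delta=0$, and define

$$g_{ij}=S^2-\mathbf S_i\cdot\mathbf S_j,\qquad I_{ij}=S^2-S_i^zS_j^z,\qquad K_{ij}(w)=\tfrac12(wS_i^+S_j^-+\mathrm{h.c.}).$$

Then $h^0_{ij}=I_{ij}-K_{ij}(w)$, with $w=1$ on $x$ bonds and $w=e^{\pm i\phi}$ on $y$ bonds. We write $H_X,H_X^0,G_X,I_X$ for the sums of $h,h^0,g,I$ over the bonds inside a set $X$.

We regard each spin as the symmetric combination of $2S$ spin-1/2 *constituents*. An inequality between sums of two-site terms that holds for spin 1/2 extends to spin $S$, by averaging over the choice of one constituent per site.

For spin 1/2, $h_{ij}$ projects onto a rotated singlet. The singlets of $h_{ij}$ and $h^0_{ij}$ differ in norm by at most $|\delta|$. Those of $h^0_{ij}$ and $g_{ij}$ differ by at most $\phi/\sqrt2$, and both lie in the range of the projector $2I_{ij}$. Using $|x+y|^2\le2|x|^2+2|y|^2$, we get for all $S$

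$$0\le h_{ij}\le2h^0_{ij}+8S^2\delta^2,\qquad 0\le h^0_{ij}\le2h_{ij}+8S^2\delta^2,\qquad g_{ij}\le2h^0_{ij}+2\phi^2I_{ij}.\tag{4}$$

## III. Exact many-body gap along the solvable line

### A. Plaquette decomposition and an optimal Ising bound

Lower bounds from cluster decompositions go back to Anderson, and they have been used to find exact spiral ground states [9]. Here we add to each plaquette a Dzyaloshinskii–Moriya term that cancels in the sum. This term makes the bound sharp.

Take any $\theta\in(0,\phi]$ with $\sin\phi\sin\theta\le\cos\theta$, and set

$$\lambda_y=\cos\theta,\quad\gamma=\sin\theta,\quad\lambda_x=\frac{1-\sin\theta\sin(\phi-\theta)}{\cos(\phi-\theta)},\quad v=(\lambda_x+i\gamma)e^{-i(\phi-\theta)}.$$

Then $\lambda_x,\lambda_y>0$, $\operatorname{Re}v=1$, and

$$\lambda_x+\lambda_y=\frac{1+\cos\phi}{\cos(\phi-\theta)}.\tag{5}$$

The condition on $\theta$ is equivalent to $\lambda_y(\lambda_x+\lambda_y)\ge1$, that is, to $\gamma^2\le\lambda_x\lambda_y$.

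Label each plaquette cyclically so that $1\to2$ runs upward in the column with phase $e^{i\phi}$. Then $3\to4$ runs downward in the other column and carries the same phase. Define

$$P=\lambda_y(I_{12}+I_{34})+\lambda_x(I_{23}+I_{41})-K_{12}(e^{i\phi})-K_{34}(e^{i\phi})-K_{23}(v)-K_{41}(v).$$

Rotating spins 2 and 4 about $\hat z$ by $\phi-\theta$ replaces $e^{i\phi}$ by $\lambda_y+i\gamma$ and $v$ by $\lambda_x+i\gamma$. Appendix A then gives:

**Lemma 1.** $P\ge0$ for every $S$.

Each $x$ bond occurs in two plaquettes with opposite orientations, and $K_{ij}(v)+K_{ji}(v)=2K_{ij}(1)$. Each $y$ bond also occurs twice. Therefore

$$H^0=\tfrac12\sum P+\kappa_xI_x+\kappa_yI_y\ \ge\ \kappa_xI_x+\kappa_yI_y,\qquad\kappa_{x,y}=1-\lambda_{x,y},\tag{6}$$

where $I_x$ and $I_y$ are the sums of $I_{ij}$ over the $x$ and $y$ bonds.

In the commensurate regime choose $\theta=\phi$. This gives $\kappa_x=0$ and $\kappa_y=2\Delta$. In the in-commensurate regime choose $\cot\theta=\sin\phi$. Then $\lambda_x+\lambda_y=1/\cos\theta$, so $\kappa_x+\kappa_y=2\Delta$ again. Here $\kappa_y>0$, and also $\kappa_x>0$ because $\lambda_x^{-2}=\sin^2\phi+\sin^4\phi>1$.

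One magnon has Ising energy $2S(\kappa_x+\kappa_y)$. Thus no larger value of $\kappa_x+\kappa_y$ is possible uniformly in $L$.

### B. Multi-magnon states

We can choose $\theta$ so that $\kappa_x,\kappa_y>0$ and

$$\kappa_x+\kappa_y+\min(\kappa_x,\kappa_y)=2(\Delta+\eta),\qquad\eta>0.\tag{7}$$

In the in-commensurate regime the choice above works. In the commensurate regime take $\theta=\phi-\epsilon$ with $\epsilon$ small. By Eq. (5), $\kappa_x+\kappa_y=2\Delta-O(\epsilon^2)$, while $\kappa_x=\epsilon\sin\phi+O(\epsilon^2)$.

In an $S^z$ configuration, call a row or column *aligned* if its spins all equal $S$ or all equal $-S$. A non-aligned line has Ising energy at least $2S$. Indeed, a site with $|S^z|<S$ gives two bonds of energy at least $S$. If there is no such site, at least two bonds have energy $2S^2\ge S$.

With $n_x$ non-aligned rows and $n_y$ non-aligned columns, the right side of Eq. (6) is therefore at least $2S(\kappa_xn_x+\kappa_yn_y)$. There are four cases.

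1. If $n_x=n_y=0$, the configuration is a $Y$-$x$ state.
2. If exactly one of $n_x,n_y$ vanishes, the other equals $L$. The energy exceeds $4S(\Delta+\eta)$ for large $L$.
3. If $n_x=n_y=1$, a single site deviates from a $Y$-$x$ state, by $r$ units. The energy is $2Sr(\kappa_x+\kappa_y)$, which is at least $4S(\Delta+\eta)$ unless $r=1$.
4. Otherwise $n_x,n_y\ge1$ and $n_x+n_y\ge3$, and Eq. (7) gives the same bound.

The zero- and one-magnon sectors are invariant under $H^0$, and $\min E_-<\Delta+\eta$ on large tori. This proves Theorem 1.

We also record the choice $\theta=\phi/2$, for which $v=1$. On every plaquette it gives

$$H^0_\square\ge[1-\cos(\phi/2)]\,I_\square.\tag{8}$$

Thus $1-\cos(\phi/2)\le\Delta\le\sin^2(\phi/2)$, so $\sqrt\Delta$, $\phi$ and $\sin2\beta$ are comparable.

## IV. The $Y$-$x$ order away from the line and at finite temperatures

The Gibbs state minimizes the free energy. We locate a cluster of domain walls by measurements that raise the free energy only slightly. Erasing the cluster then lowers it by an amount proportional to the cluster's size. It follows that the mean size is small.

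### A. Length scales and local estimates

Constants $c,C>0$ depend only on $S$. A large integer $M=M(S)$ will be fixed at the end. Let $b$ be the least integer with $b\ge M$ and $M^2b^4\Delta\ge1$, and put

$$d=Mb,\qquad a=Mb^2,\qquad\ell=M^4a.$$

Divide the lattice into nested squares of sides $d$, $a$ and $\ell$, called *tiles*, *cells* and *blocks*, so that $\Lambda$ is a union of blocks. Always $a^2\Delta\ge1$. If $b=M$ then $a=M^3$, and if $b>M$ then $a^2\Delta\le16$.

Since $a\le M^3/\sqrt\Delta$, it suffices to prove Theorem 2(a) under the conditions

$$|\delta|\le1/\ell,\qquad0<T\le M^{-11}/(a\ln a).\tag{9}$$

Let $\Lambda^*$ be $\Lambda$ together with three surrounding layers of blocks. All states are extended by the frozen spins $S^z=+S$. Write $\mathcal S$ for the von Neumann entropy and $\mathcal F(\rho)=\operatorname{Tr}\rho H_{\Lambda^*}-T\mathcal S(\rho)$. The Gibbs state attains the minimum $\mathcal F_0$.

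The magnon numbers relative to the two ordered states are $N^\pm(X)=\sum_{i\in X}(S\mp S_i^z)$. Put $\nu(X)=\min(N^+(X),N^-(X))$ and $N_0=Sa^2$. A *domino* is a pair of side-adjacent cells. Appendix B proves:

**Lemma 2.**

(i) $G_X+\Delta I_X\le CH_X^0$ for every finite union of tiles $X$.

(ii) $\nu(D)\le Ca^2H_D^0$ for every domino $D$.

(iii) For every state and every finite union of tiles $X$,

$$\langle H_X\rangle-T\mathcal S(\rho_X)\ge\tfrac14\langle H_X^0\rangle-C|X|/\ell^2.$$

If $b=M$, this holds for every finite set $X$.

In a configuration, give each domino a sign $s$ such that $\nu(D)=N^s(D)$. A cell has $N^++N^-=2N_0$. Hence

$$\nu(D)+\nu(D')\ge2N_0\quad\text{if $D$ and $D'$ share a cell and have opposite signs.}\tag{10}$$

### B. Weak measurements of frames

Let $B^*$ be the $3\times3$ array of blocks centered at a block $B$. The set $B^*\setminus B$ consists of $M^4$ concentric square rings of cells, which we call the *frames* of $B$. If two blocks share a side, every frame of one shares a cell with every frame of the other.

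Let $\vartheta(x)$ equal $0$ for $x\le N_0/4$, equal $\pi/2$ for $x\ge N_0/2$, and be linear in between. We measure a frame $F$ with the Kraus operators

$$\chi_\pm=\cos\vartheta(N^\pm(F)),\qquad\chi_0=\sin\vartheta(\nu(F)),\qquad\textstyle\sum_s\chi_s^2=1.$$

Outcome $\pm$ leaves the state supported on $N^\pm(F)<N_0/2$. Outcome $0$ leaves it supported on $\nu(F)>N_0/4$. All these operators are diagonal, so later measurements preserve the supports. We need four consequences.

*1. Signs agree.* Frames with outcomes $+$ and $-$ cannot share a cell. Thus nonzero outcomes around side-adjacent blocks agree. A frame with outcome $-$ contains no frozen cell, so it lies in $\Lambda$, together with everything it encloses.

*2. Outcome $0$ costs energy.* If all dominoes along the ring have the same sign, then $\sum_{D\subset F}\nu(D)\ge\nu(F)$. Otherwise Eq. (10) applies. In both cases the sum is at least $N_0/4$, so Lemma 2(ii) gives $\langle H_F^0\rangle\ge c$.

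*3. The energy changes little.* For a bond term $h$, the IMS localization formula reads

$$\Big(\sum_s\chi_sh\chi_s-h\Big)_{\sigma\sigma'}=-\tfrac12h_{\sigma\sigma'}\sum_s[\chi_s(\sigma)-\chi_s(\sigma')]^2.$$

This vanishes unless the bond meets $F$. Each row has boundedly many entries, each of size at most $Ca^{-4}$. Now consider a sum of terms $h_{ij}$ or $h^0_{ij}$ in which each bond occurs at most nine times. Measuring all frames of one block changes its expectation, averaged over outcomes, by at most $C\ell^2/a^4\le CM^2$.

*4. The entropy changes little.* We have $\rho=\sum_s\rho^{1/2}\chi_s^2\rho^{1/2}$, and the $s$th term has the same spectrum as $\chi_s\rho\chi_s$. By the entropy-of-mixing bound, one measurement lowers the mean entropy by at most $\ln3$. For one block, the resulting free energy cost is at most $TM^4\ln3\le C$.

### C. Exploring a cluster of bad blocks

To *examine* a block $B$, measure all its frames. Call $B$ *good* if some frame has a nonzero outcome and satisfies $\langle H_F^0\rangle\le1$ in the state conditioned on all outcomes so far. Mark the innermost such frame $F(B)$, and give $B$ its sign. Otherwise call $B$ *bad*. At that moment a bad block has $\langle H^0_{B^*}\rangle\ge cM^4$, by consequence 2.

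Start from the Gibbs state and examine a fixed block $B_0$. Continue, in a fixed order, with every unexamined block among the eight neighbors of a bad block. The process stops, because $B$ is good whenever $B^*$ misses $\Lambda$.

The result is a record $\omega$, a conditional state $\rho_\omega$, and a cluster $\mathcal C=\mathcal C(B_0)$ of bad blocks. The cluster is empty or is $*$-connected, meaning connected through sides or corners. Its set $\partial\mathcal C$ of $*$-neighbors consists of good blocks. The number $n$ of examined blocks is at most $1+8|\mathcal C|$.

Define

$$A=\sum_{B\ \rm bad}H^0_{B^*},\qquad A'=\sum_{B\ \rm good}H^0_{F(B)}.$$

Each bond occurs at most nine times in either sum. A term has expectation at least $cM^4$ when it is added to $A$, and at most $1$ when it is added to $A'$. By consequence 3, each examination shifts the mean of the terms already present by at most $CM^2$. Summing over the steps, and using consequence 4 for the entropy, we obtain

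$$\begin{gathered}\mathbb E\,\mathcal F(\rho_\omega)\le\mathcal F_0+CM^2\,\mathbb En,\\\mathbb E\langle A\rangle_\omega\ge cM^4\,\mathbb E|\mathcal C|-CM^2\,\mathbb En,\qquad\mathbb E\langle A'\rangle_\omega\le CM^2\,\mathbb En.\end{gathered}\tag{11}$$

### D. Erasing the cluster by time reversal

**Lemma 3.** For every record $\omega$,

$$\mathcal F(\rho_\omega)-\mathcal F_0\ge\tfrac1{36}\langle A\rangle_\omega-CM\langle A'\rangle_\omega-CM^3n.$$

*Proof.* The claim is trivial if $\mathcal C$ is empty. Otherwise we construct trial states.

*The erased region.* For each $B\in\partial\mathcal C$ we will choose one of the $a$ concentric square circuits of sites in $F(B)$. Call it $\Gamma_B$, and let $X_B$ be the square strictly inside it. Let $X$ be the union of these squares and the blocks of $\mathcal C$. Then $|X|\le9\ell^2n$. Since $B^*\subset X$ for $B\in\mathcal C$, we have $A\le9H_X^0$. Every bond leaving $X$ runs from some $X_B$ to its circuit $\Gamma_B$.

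Let $W_0,W_1,\ldots$ be the side-connected components of the blocks outside $\mathcal C$, with $W_0$ infinite. We use the boundary connectivity theorem of Kesten and Timár [10]: the $*$-neighbors of a finite $*$-connected subset of $\mathbb Z^2$ that lie in one side-connected component of its complement form a side-connected set. By consequence 1, all blocks of $\partial\mathcal C\cap W_j$ therefore have a common sign $s_j$.

Put $\Omega_j=W_j\setminus X$. A site of $\Omega_j$ lies in a block whose eight neighbors all belong to $W_j$. So different $\Omega_j$ are more than $\ell$ apart, and a circuit $\Gamma_B$ that meets $\Omega_j$ has sign $s_j$.

*The trial state.* We perform a measurement on $X$, possibly the trivial one. Given its result, we take the product of the conditional marginals on the $\Omega_j$, and time-reverse those with $s_j\ne s_0$. We fill $X$ with a pure product state, specified below.

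No frozen spin is reversed. If $s_j=-$ with $j\ge1$, the extreme blocks of $W_j$ in the four directions belong to $\partial\mathcal C$ and have sign $-$, so $W_j\subset\Lambda$. If $s_0=-$, the same reasoning applies to the extreme blocks of $\partial\mathcal C$. Then $\Lambda$ contains the bounding rectangle of $\mathcal C\cup\partial\mathcal C$, all finite $W_j$, and all of $X$.

Time reversal preserves the entropy and every $h_{ij}$. Thus the mean energy inside each $\Omega_j$ is unchanged. By subadditivity, and because measuring $X$ cannot lower the entropy conditioned on $X$, the mean trial entropy is at least $\mathcal S(\rho_\omega)-\mathcal S(\rho_{\omega,X})$.

Let $E_{\rm new}$ be the mean trial energy of the bonds meeting $X$. The old bonds leaving $X$ had nonnegative energy. By the variational principle and Lemma 2(iii),

$$\mathcal F_0\le\mathcal F(\rho_\omega)-\tfrac14\langle H_X^0\rangle_\omega+Cn+E_{\rm new},$$

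provided that $X$ is a union of tiles when $b>M$. It remains to choose the circuits and a filling that respects the frozen spins, such that

$$E_{\rm new}\le CM\langle A'\rangle_\omega+CM^3n.\tag{12}$$

*The case $b=M$.* In a marked frame of sign $s$, choose a circuit with $\langle N^s(\Gamma_B)\rangle_\omega\le N_0/(2a)$. Make no measurement, and fill $X$ with $S^z=s_0S$. Then $\langle h^0\rangle=0$ on bonds inside $X$. A bond from $X$ to $i\in\Omega_j$ has $\langle h^0\rangle=S\langle N^{s_j}(\{i\})\rangle_\omega$. Eq. (4) gives $E_{\rm new}\le Can+C\delta^2|X|\le CM^3n$.

*The case $b>M$.* Here $a$ may be arbitrarily large, and an abrupt filling costs too much. Appendix C constructs a slowly varying filling that satisfies Eq. (12). ∎

Averaging Lemma 3 and inserting Eq. (11) gives $cM^4\,\mathbb E|\mathcal C|\le CM^3(1+8\,\mathbb E|\mathcal C|)$. For large $M$ we conclude that

$$\mathbb E|\mathcal C(B_0)|\le C/M,\tag{13}$$

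uniformly in $B_0$ and $\Lambda$.

### E. The staggered magnetization

All frame measurements commute, so they have a joint law. To sample it, draw $\sigma$ from the diagonal of the Gibbs state, and then draw independent outcomes with probabilities $\chi_s(\sigma)^2$. Every exploration can be run on these outcomes.

Call a block *blank* if all its outcomes are $0$. In this subsection, give every other block the sign of its innermost nonzero outcome. A blank block is bad in any exploration that examines it. Hence the blank $*$-cluster of $B_0$ is contained in $\mathcal C(B_0)$.

Side-adjacent signs agree, and distant blocks have sign $+$. So a block $B$ that is not $+$ is blank or is surrounded by a $*$-circuit of blank blocks. For some $r\ge0$, the block $r$ steps to the right of $B$ then has a blank cluster of size at least $r+1$. Summing over $B$ and $r$, and using Eq. (13),

$$\sum_{B\subset\Lambda}\Pr(B\text{ is not }+)\le\sum_{B'\subset\Lambda^*}\mathbb E|\mathcal C(B')|\le\frac{C|\Lambda|}{M\ell^2}.\tag{14}$$

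For a $+$ block we have

$$N^+(B)\le2M^4\sum_{D\subset B^*}\nu(D).\tag{15}$$

To see this, extend a row of cells of $B$ until it enters the $+$ frame. Let $\Sigma$ be the sum of $\nu$ over the dominoes of this chain. If $\Sigma<N_0$, the last domino has sign $+$. By Eq. (10) so do all the others, and the row has $N^+\le\Sigma$. If $\Sigma\ge N_0$, its part in $B$ has $N^+\le2N_0M^4\le2M^4\Sigma$.

Finally, the all-up state gives $\mathcal F_0\le C\delta^2|\Lambda|$. Lemma 2(iii) then shows that $\langle H^0_{\Lambda^*}\rangle\le C|\Lambda|/\ell^2$ in the Gibbs state. Combining this with Eqs. (14), (15) and Lemma 2(ii),

$$S-\mathcal M_\Lambda=\frac{\langle N^+(\Lambda)\rangle}{|\Lambda|}\le\frac CM+\frac{CM^4a^2}{\ell^2}\le\frac{C}{M}.$$

A sufficiently large $M$ proves Theorem 2(a).

### F. The optimal width

The state with all spins along $\hat x$ has zero energy on $x$ bonds. Hence the ground-state energy per site is at most $S^2\phi^2/2+o(1)$ as $\Lambda$ grows.

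Let $r$ be the least integer with $\psi=2|\delta|r\ge\pi/2$, so that $\psi\le\pi$. For two constituents $r$ sites apart in a row, consider the projector $p=\frac14-\mathbf s\cdot R(\hat x,\pm\psi)\mathbf s'$, where the rotation is the product of the $R_{ij}$ between them. These rotations can be gauged away along a row. The path inequality (B1) therefore bounds the average of $\langle p\rangle$ over such pairs by $Cr^2\phi^2+o(1)$.

Let $Q$ project onto both constituents being up. Since $\langle\uparrow\uparrow|p|\uparrow\uparrow\rangle\ge1/4$, every vector obeys $\|p\Psi\|\ge\frac12\|Q\Psi\|-\|(1-Q)\Psi\|$. If $\mathcal M_\Lambda(0)\ge0.9S$, the average of $\langle Q\rangle$ is at least $0.9-o(1)$. By Minkowski's inequality, the average of $\langle p\rangle$ is then at least $(\frac12\sqrt{0.9}-\sqrt{0.1})^2-o(1)$, which exceeds $0.02$ for large $\Lambda$.

If this happens for arbitrarily large $\Lambda$, then $r\phi\ge c$. Thus $|\delta|\le C\phi\le C\sqrt\Delta$, which proves Theorem 2(b).

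## V. Conclusions and perspectives

The magnon minimum found in [1] is the exact gap of the interacting model, for every spin and in both magnon regimes.

The $Y$-$x$ order extends from the solvable line to a region of width proportional to $\sin2\beta$. Near the two Abelian points, this agrees with the linear opening predicted by spin wave theory [4].

At fixed $S$, the ratio of $T_c$ to the exact gap is at least $c/[\sqrt\Delta\ln(1/\Delta)]$. It diverges at both ends of the line, so the gap does not set the ordering temperature there.

We do not claim that the temperature bound is optimal. Renormalization group arguments for weakly anisotropic films [11] suggest $T_c\sim J/\ln(1/\Delta)$. We have not evaluated $c_S$, and the exact phase boundary and the universality class of the thermal transition remain open.

## Appendix A: Positivity of the plaquette Hamiltonian

It suffices to treat spin 1/2. After the rotation in Sec. III,

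$$P=\sum_{j=1}^4\big[\lambda_jI_{j,j+1}-K_{j,j+1}(\lambda_j+i\gamma)\big],\qquad\lambda_1=\lambda_3=\lambda_y,\quad\lambda_2=\lambda_4=\lambda_x,$$

with $\gamma^2\le\lambda_x\lambda_y$. This operator conserves the number of down spins, and it annihilates the two polarized states.

*One or three down spins.* Let $\psi_j$ be the amplitude for the exceptional spin to be at $j$. Put $u=\psi_1-\psi_2-\psi_3+\psi_4$ and $u'=\psi_1+\psi_2-\psi_3-\psi_4$. Then $2\operatorname{Im}\sum_j\bar\psi_j\psi_{j+1}=\operatorname{Im}(\bar uu')$, and

$$2\langle P\rangle=\sum_j\lambda_j|\psi_j-\psi_{j+1}|^2\pm\gamma\operatorname{Im}(\bar uu')\ge\frac{\lambda_y}2|u|^2+\frac{\lambda_x}2|u'|^2-\gamma|u||u'|\ge0.$$

*Two down spins.* Write $p=\psi_{13}$, $q=\psi_{24}$, and

$$Z_x=\lambda_x(p+q)-i\gamma(p-q),\qquad Z_y=\lambda_y(p+q)+i\gamma(p-q).$$

The quadratic form is

$$\langle P\rangle=(\lambda_x+\lambda_y)(|p|^2+|q|^2)+\sum_{e=12,34}\big[\lambda_x|\psi_e|^2-\operatorname{Re}\bar\psi_eZ_x\big]+\sum_{e=23,41}\big[\lambda_y|\psi_e|^2-\operatorname{Re}\bar\psi_eZ_y\big].$$

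The two sums are at least $-|Z_x|^2/(2\lambda_x)$ and $-|Z_y|^2/(2\lambda_y)$. The terms linear in $\gamma$ cancel between them, leaving

$$\langle P\rangle\ge\frac{\lambda_x+\lambda_y}2\Big(1-\frac{\gamma^2}{\lambda_x\lambda_y}\Big)|p-q|^2\ge0.$$

This proves Lemma 1.

## Appendix B: Local energy and entropy estimates

The path comparison and the total-spin count below are standard for the isotropic ferromagnet [12].

Let $\Pi_{xy}$ exchange constituents $x$ and $y$, and let $q_{xy}$ project onto their being antiparallel along $\hat z$. Join constituents on adjacent sites by an edge. Then $G_X=\frac12\sum_e(1-\Pi_e)$ and $I_X=\frac12\sum_eq_e$.

Along a path of $r$ edges from $x$ to $y$, the exchange $\Pi_{xy}$ is a product of edge exchanges, each used at most twice. Hence $\|(1-\Pi_{xy})\Psi\|\le2\sum_e\|(1-\Pi_e)\Psi\|$. Since $(1-\Pi)^2=2(1-\Pi)$,

$$1-\Pi_{xy}\le4r\sum_{e\in\rm path}(1-\Pi_e).\tag{B1}$$

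In a rectangle $Y$ with sides between $r$ and $3r$, join pairs by a row segment followed by a column segment. Join constituents on the same site through a neighbor. The paths have length at most $Cr$, and each edge is used at most $Cr^3$ times. Therefore

$$\sum_{x<y\ {\rm in}\ Y}(1-\Pi_{xy})\le Cr^4G_Y.\tag{B2}$$

*Proof of Lemma 2(i).* Every bond in $X$ lies in one or two plaquettes of $X$. Eq. (8) gives $H_X^0\ge c\phi^2I_X$. The last inequality in Eq. (4) then bounds $G_X$.

*Proof of Lemma 2(ii).* For each constituent $x$ in $D$, fix a neighbor $x'$ in $D$. For $y\ne x,x'$ we have $q_{xy}=\Pi_{x'y}q_{xx'}\Pi_{x'y}$. Hence $\|q_{xy}\Psi\|\le\|q_{xx'}\Psi\|+\|(1-\Pi_{x'y})\Psi\|$, and $q_{xy}\le2q_{xx'}+4(1-\Pi_{x'y})$. Summing and using Eq. (B2),

$$2N_0\,\nu(D)\le N^+(D)N^-(D)=\sum_{x<y}q_{xy}\le Ca^2I_D+Ca^4G_D.$$

The claim follows from (i) and $a^2\Delta\ge1$.

*Proof of Lemma 2(iii).* A tile $t$ has $\mathcal N=2Sd^2$ constituents. At total spin $\mathcal N/2-\tau$, the left side of Eq. (B2) equals $\tau(\mathcal N+1-\tau)\ge\tau\mathcal N/2$. So $G_t\ge c\tau/d^2$ on this subspace, whose dimension is at most $(\mathcal N+1)\binom{\mathcal N}{\tau}$. Using (i),

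$$\operatorname{Tr}e^{-H_t^0/4T}\le(\mathcal N+1)\big(1+e^{-c/(Td^2)}\big)^{\mathcal N}\le e(\mathcal N+1).$$

The last step holds for large $M$, because $Td^2\le M^{-10}/\ln a$. The variational principle and Eq. (9) now give

$$T\mathcal S(\rho_t)\le\tfrac14\langle H_t^0\rangle+CT\ln a\le\tfrac14\langle H_t^0\rangle+Cd^2/\ell^2.$$

Sum over tiles by subadditivity, and use $H_X\ge\frac12H_X^0-C\delta^2|X|$ from Eq. (4). If $b=M$, then $T\le\ell^{-2}$, and the bound $\mathcal S(\rho_X)\le|X|\ln(2S+1)$ suffices for any $X$.

## Appendix C: A slowly varying filling of the erased region

We prove Eq. (12) when $b>M$, so that $\phi^2\le C/a^2$. Brackets refer to $\rho_\omega$, and $\mathbb E$ refers to the new randomness introduced here. Distances are in the maximum norm. For a tile $t$, let $t^*$ be the $3\times3$ array of tiles around it, and put $e_t=\langle G_{t^*}\rangle+d^{-2}$.

*1. Choice of the circuits.* Let $F=F(B)$ have sign $s$. At least $b/4$ squares made of tiles and concentric with $B$ have their surrounding circuit in the middle third of $F$. Their outermost rings of tiles, or *rims*, are disjoint. Each rim has at most $C\ell/d$ tiles. By averaging and Lemma 2(i), we can choose $X_B$ among these squares so that

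$$\sum_{t\in{\rm rim}(X_B)}d\,e_t\le C\frac db\langle G_F\rangle+\frac{C\ell}{d^2}\le C\big(M\langle H_F^0\rangle+M^3\big).\tag{C1}$$

The frame has at most $C\ell a/d^2$ tiles, and $N^s(F)<N_0/2$. Hence also

$$\sum_{t:\,t^*\subset F}\big[e_t+a^{-2}\langle N^s(t)\rangle\big]\le C\big(\langle H_F^0\rangle+M^2\big).\tag{C2}$$

*2. Reading the spin directions.* Measure each unfrozen spin $l\in X$ in the spin coherent states. Let $\mathbf z_l$ be $(S+1)/S$ times the resulting unit vector. For frozen spins set $\mathbf z_l=\hat z$. The coherent-state representation of the spin operators [13] gives $\mathbb E\,\mathbf z_l=\langle\mathbf S_l\rangle/S$.

For a site $i\notin X$ adjacent to $X$, let $\boldsymbol\xi_i$ be an auxiliary random unit vector. Given the results, its mean is chosen to be the conditional expectation of $\mathbf S_i/S$, which lies in the unit ball. For $l\ne l'$,

$$\mathbb E\,\mathbf z_l\cdot\mathbf z_{l'}=1-\langle g_{ll'}\rangle/S^2,\qquad\mathbb E\,\boldsymbol\xi_i\cdot\mathbf z_l=1-\langle g_{il}\rangle/S^2.$$

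Let $\mathbf v_t$ be the average of $\mathbf z_l$ over a tile $t\subset X$. Since $|\mathbf z_l|\le3$, we have $\mathbb E|\mathbf v_t|^2\le1+9/d^2$. Expanding the squares gives

$$\begin{gathered}\mathbb E|\mathbf v_t-\mathbf v_{t'}|^2\le Ce_t,\qquad\mathbb E|\mathbf v_t-s\hat z|^2\le Cd^{-2}\big(1+\langle N^s(t)\rangle\big),\\\sum_i\mathbb E|\boldsymbol\xi_i-\mathbf v_t|^2\le Cd\,e_t.\end{gathered}\tag{C3}$$

Here $t'\subset X$ touches $t$, and $i\notin X$ runs over the sites adjacent to $t$. The first bound uses Eq. (B2) on $t^*$. For the third, apply Eq. (B1) to paths from $i$ to $l\in t$ that enter the tile perpendicularly and turn once. These have length at most $Cd$, and each bond is used at most $Cd^2$ times. Thus $d^{-2}\sum_{i,l}g_{il}\le Cd\,G_{t^*}$.

*3. Interpolation.* Assign to each tile corner of $X$ the vector $\mathbf v_t$ of an adjoining tile in $X$, choosing a frozen tile whenever possible. Interpolate bilinearly to obtain $\mathbf V_l$ on $X$. On frozen tiles $\mathbf V_l=\hat z$.

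For $l\in X$, let $\Omega_j$ be the nearest retained region, and set

$$\mathbf u_l=s_0\big[\hat z+f_l(s_j\mathbf V_l-\hat z)\big],\qquad f_l=\max\{0,\,1-4\operatorname{dist}(l,\Omega_j)/a\}.$$

For $i\in\Omega_j$ adjacent to $X$, set $\mathbf u_i=s_0s_j\boldsymbol\xi_i$. Define

$$\mathcal E(\mathbf u)=\sum_{\langle il\rangle\ {\rm meeting}\ X}|\mathbf u_i-\mathbf u_l|^2+a^{-2}\sum_{l\in X}|\mathbf u_l-s_0\hat z|^2.$$

Only tiles within distance $a/4+1$ of some $\Omega_j$ contribute. Such a tile is within the same distance of a circuit of sign $s_j$. Since $d\le a/M$, its neighborhood $t^*$ lies in the corresponding marked frame.

Bilinear interpolation and Eq. (C3) bound the mean contribution of this tile, apart from bonds leaving $X$, by $C[e_t+a^{-2}\langle N^{s_j}(t)\rangle]$. A bond leaving $X$ starts at a site $l$ of a rim tile $t$, and there

$$|\mathbf u_i-\mathbf u_l|\le|\boldsymbol\xi_i-\mathbf v_t|+|\mathbf v_t-\mathbf V_l|+C/a.$$

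These bonds contribute at most $Cd\,e_t$ per rim tile. Eqs. (C1) and (C2) therefore give

$$\mathbb E\,\mathcal E(\mathbf u)\le CM\langle A'\rangle+CM^3n.\tag{C4}$$

*4. Projection onto the sphere.* We use the averaged projection of Hardt and Lin [14]. Draw $\mathbf p$ uniformly from the ball of radius $1/2$. Let $\pi_{\mathbf p}(\mathbf u)$ be the point where the ray from $\mathbf p$ through $\mathbf u$ meets the unit sphere. This map fixes unit vectors and satisfies

$$|\pi_{\mathbf p}(\mathbf u)-\pi_{\mathbf p}(\mathbf u')|\le C\,\frac{|\mathbf u-\mathbf u'|}{|\mathbf u-\mathbf p|}.$$

In three dimensions the average of $|\mathbf u-\mathbf p|^{-2}$ over $\mathbf p$ is bounded uniformly in $\mathbf u$. So the unit field $\mathbf n=\pi_{\mathbf p}(\mathbf u)$ obeys $\mathbb E\,\mathcal E(\mathbf n)\le C\,\mathbb E\,\mathcal E(\mathbf u)$.

Fill each $l\in X$ with the coherent state along $\mathbf n_l$. This respects the frozen spins. If $l$ is frozen, then $s_0=+$. Moreover, either $f_l=0$, or $l$ lies in a marked frame of sign $s_j$, which forces $s_j=+$. In both cases $\mathbf n_l=\hat z$.

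The mean trial energy of a bond $\langle il\rangle$ with $l\in X$ is

$$\tfrac12S^2\,\mathbb E|\mathbf n_i-R_{il}\mathbf n_l|^2\le C\,\mathbb E\big[|\mathbf n_i-\mathbf n_l|^2+\phi^2|\mathbf n_l-s_0\hat z|^2+\delta^2\big].$$

This includes the bonds leaving $X$, because the energy is linear in the retained spin, whose conditional mean is that of $S\mathbf n_i$. Summing over bonds, and using $\phi^2\le C/a^2$, $\delta^2|X|\le9n$ and Eq. (C4), proves Eq. (12).

## References

[1] F. Sun, J. Ye and W.-M. Liu, *Quantum magnetism of spinor bosons in optical lattices with synthetic non-Abelian gauge fields*, Phys. Rev. A **92**, 043609 (2015).

[2] W. S. Cole, S. Zhang, A. Paramekanti and N. Trivedi, Phys. Rev. Lett. **109**, 085302 (2012); J. Radić, A. Di Ciolo, K. Sun and V. Galitski, ibid. **109**, 085303 (2012).

[3] F. Sun, J. Ye and W.-M. Liu, arXiv:1502.05338 and arXiv:1601.05067.

[4] F. Sun and J. Ye, arXiv:1603.00451.

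[5] T. Kennedy, Commun. Math. Phys. **100**, 447 (1985).

[6] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[7] C. Yin and A. Lucas, arXiv:2603.13212.

[8] D. A. Yarotsky, arXiv:math-ph/0412040; B. Nachtergaele, R. Sims and A. Young, arXiv:2010.15337.

[9] P. W. Anderson, Phys. Rev. **83**, 1260 (1951); C. D. Batista, Phys. Rev. B **80**, 180406 (2009). For product eigenstates of related models, see F. Gerken, I. Runkel, C. Schweigert and T. Posske, arXiv:2310.13158.

[10] H. Kesten, *Aspects of first passage percolation*, Lecture Notes in Math. **1180** (1986); Á. Timár, *Boundary-connectivity via graph theory*, arXiv:0711.1713.

[11] M. Bander and D. L. Mills, Phys. Rev. B **38**, 12015 (1988).

[12] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

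[13] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[14] R. Hardt and F.-H. Lin, Comm. Pure Appl. Math. **40**, 555 (1987).
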